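\documentclass[reprint,amsmath,amssymb,pre]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Ch}{\mathcal T}
\newcommand{\smin}{\sigma_{\min}}

\begin{document}

\title{Optimal numerical tests of hyperbolic chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fast angle test of hyperbolicity solves $k$ perturbation equations forward in time and $k$ adjoint equations backward, where $k$ is the number of expanding directions. We show that either the dependence on $k$ or the adjoint equations can be removed, but not both. Our first test needs $O(\kappa\ln m\kappa)$ tangent and adjoint steps per trajectory point for any $k$. Here $m$ is the phase space dimension and $\kappa$ is the ratio of a bound on the linearized dynamics to the hyperbolicity margin being tested. The second test solves $k+2$ forward equations and no adjoint ones. Both have proved error probabilities that do not grow with the trajectory length, and both detect violations of hyperbolicity that leave the angles large. Lower bounds for all algorithms that access the Jacobians through products with vectors show that the optimal cost is $\min(k,\kappa)$ up to logarithmic factors. It is of exact order $\kappa\ln m$ for extensive chaos in large systems, and of exact order $k$ at a fixed margin if the adjoint is unavailable.
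\end{abstract}

\maketitle

\emph{Introduction. -- } A chaotic attractor is uniformly hyperbolic when every infinitesimal perturbation on it is a sum of two parts, one decaying in the future and the other in the past, with exponential bounds common to all trajectories. Such attractors survive parameter variations, and a number of physical systems possessing them are known~\cite{KuzBook}. Computer-assisted proofs of hyperbolicity cover the attractor with boxes and check cone conditions~\cite{Wilczak}, which confines them to low dimensions. A large system has to be tested along a computed trajectory.

The usual test looks for small angles between the expanding and contracting subspaces. These can be found from covariant Lyapunov vectors~\cite{Ginelli,Wolfe}. Kuptsov~\cite{Kuptsov} showed that $k$ perturbation equations solved forward in time and $k$ adjoint equations solved backward are sufficient, where $k$ counts the non-contracting directions. His determinant indicator was later replaced by a smallest singular value, and the method was extended to delay systems and pseudohyperbolic attractors~\cite{Delay,Pseudo}. As far as we know, this is still the fastest general test, and the same scheme underlies current work on spatially extended systems~\cite{TwoPoint}.

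The angle test has three drawbacks. In extensive chaos $k$ is proportional to the dimension $m$, so each time step takes of order $m$ Jacobian--vector products and $m^3$ operations of orthogonalization. It requires the adjoint equations and a backward pass. Finally, large angles and nonzero Lyapunov exponents do not imply uniform hyperbolicity.

Another characterization goes back to Perron and Mather~\cite{Perron,Mather}: hyperbolicity is invertibility of the operator defined by the linearized equations along a trajectory. It appears as the phonon gap of twist maps~\cite{AMB}. The same operator is inverted in shadowing methods of sensitivity analysis~\cite{LSS,NILSS}, where hyperbolicity is an assumption.

In this letter we turn this characterization into two tests with proved guarantees and show that their costs are optimal. Test~A has no dependence on $k$. For extensive chaos with a fixed margin it lowers the number of products per step from order $m$ to order $\ln m$. Test~B needs neither the adjoint nor a backward pass. Both use the classical idea of probing an operator with a random vector~\cite{Dixon,KW}, and Test~B builds its solutions as in non-intrusive shadowing~\cite{NILSS}. All statements refer to exact arithmetic.

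\emph{Theory. -- } Let $x_{n+1}=F(x_n)$, where $F$ is a $C^1$ diffeomorphism in dimension $m\ge3$, and let $A_n=DF(x_n)$. On sequences of tangent vectors define
\begin{equation}\label{eq:L}
\begin{aligned}
(Lv)_n&=v_{n+1}-A_nv_n,\\
(L\tr z)_n&=z_{n-1}-A_n\tr z_n .
\end{aligned}
\end{equation}
We write $|\cdot|$ for the Euclidean norm and $\|v\|^2=\sum_n|v_n|^2$. The \emph{margin} of a time segment $I$ is
\begin{equation}\label{eq:nu}
\nu(I)=\min\{\|L\tr z\|:\ \|z\|=1,\ z_n=0\text{ for }n\notin I\}.
\end{equation}
It can only decrease when $I$ is enlarged. Put $\nu_N=\nu([1,N])$ and $\nu_\infty=\lim\nu_N$.

A bounded two-sided sequence $A_n$ has a uniformly hyperbolic splitting $E^u_n\oplus E^s_n$ exactly when $L$ is invertible on $\ell^2$~\cite{Mather,CL}. We call it \emph{$\delta$-hyperbolic} if $\|L^{-1}\|\le1/\delta$, and call $\dim E^u_n$ its index. Every segment of such a sequence has margin at least $\delta$. Throughout, $0<\delta\le1$. The next statement is a quantitative form of classical results.

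\begin{proposition}\label{prop}
Let the trajectory $x_n$ lie in a compact invariant set $\Lambda$ and have $\Lambda$ as its $\omega$-limit set. Then $\Lambda$ is uniformly hyperbolic if and only if $\nu_\infty>0$, and all its trajectories are $\delta$-hyperbolic for $\delta\le\nu_\infty$.

For any $\delta$-hyperbolic sequence the angle $\theta_n$ between $E^u_n$ and $E^s_n$ obeys $\sin\theta_n\ge\delta$. Solutions $s_n\in E^s_n$ and $u_n\in E^u_n$ of $Lv=0$ obey, for $j\ge0$,
\begin{gather}
\sum_{i\ge0}|s_{n+i}|^2\le\delta^{-2}|s_n|^2,\label{eq:sum}\\
\frac{|s_{n+j}|}{|s_n|},\ \frac{|u_{n-j}|}{|u_n|}\le\frac3\delta\,e^{-2\delta j/5}.\label{eq:rate}
\end{gather}
\end{proposition}

\begin{proof}
Hyperbolicity bounds $L^{-1}$ and so gives $\nu_\infty>0$. Conversely, let $\nu_\infty>0$. Each trajectory segment in $\Lambda$ is a limit of segments of $x_n$, so its margin is at least $\nu_\infty$. This excludes a bounded solution $z\ne0$ of $L\tr z=0$ along any trajectory in $\Lambda$. Indeed, its truncations to $[-j,j]$ would satisfy $\|L\tr z\|/\|z\|\to0$, whether or not $z\in\ell^2$. An $\omega$-limit set is chain recurrent, and a continuous invertible linear cocycle over a compact chain recurrent set is hyperbolic if it has no nonzero bounded solutions~\cite{Selgrade}. Hence the adjoint cocycle is hyperbolic, and by duality so is $DF$. The bound on the margins gives $\|L^{-1}\|\le1/\nu_\infty$.

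For the estimates we apply $\delta\|v\|\le\|Lv\|$, taking $n=0$. Let $v_i=s_i$ for $i\ge0$ and $v_i=u_i$ for $i<0$. Then $\delta\|v\|\le|s_0-u_0|$, which gives the angle bound and, with $u=0$, Eq.~\eqref{eq:sum}. Next let $v_i=(1-\delta/2)^{-\min(i,j)}s_i$ for $i\ge0$ and $v_i=0$ otherwise. Then $\|Lv\|\le|s_0|+\frac\delta2\|v\|$, so $\|v\|\le2|s_0|/\delta$. Similarly, $v_i=(1+\delta/2)^{\min(-i,j)}u_i$ for $i<0$, and zero otherwise, has $\|v\|\le3|u_0|/\delta$. Taking the components $i=\pm j$ and using $\ln(1+\delta/2)\ge2\delta/5$ yields Eq.~\eqref{eq:rate}.
\end{proof}

Thus one number controls the angles and both rates. A small margin is always visible on a short segment, by a standard localization argument for band matrices (see, e.g.,~\cite{CWCL}).

\begin{lemma}\label{lem:loc}
For any integer $h\ge1$, every segment $I$ contains a segment $I'$ of at most $2h-1$ steps with $\nu(I')\le\nu(I)+\pi/2h$.
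\end{lemma}

\begin{proof}
Let $\phi_j(n)=\cos[\pi(n-jh)/2h]$ for $|n-jh|\le h$, and zero otherwise. Then $\sum_j\phi_j^2=1$ and $\sum_j[\phi_j(n-1)-\phi_j(n)]^2\le(\pi/2h)^2$. Let $z$ be a minimizer in Eq.~\eqref{eq:nu}. Since
\[
(L\tr\phi_jz)_n=\phi_j(n)(L\tr z)_n+[\phi_j(n-1)-\phi_j(n)]z_{n-1},
\]
we have $\sum_j\|L\tr\phi_jz\|^2\le[\nu(I)+\pi/2h]^2$. As $\sum_j\|\phi_jz\|^2=1$, one of the sequences $\phi_jz$ gives the claim.
\end{proof}

The lemma also says when a finite run settles the question for all of $\Lambda$. Suppose that every segment of $2h-1$ steps in $\Lambda$ has Jacobians within $\epsilon$, in operator norm, of those of some computed segment. Then $\nu_\infty\ge\nu_N-\epsilon-\pi/2h$.

Both tests rest on one probabilistic fact. If $g$ is uniform on the unit sphere of $\mathbb R^D$, $D\ge3$, and $e$ is a unit vector, the density of $\langle e,g\rangle$ is at most $\sqrt{D/2\pi}$. Therefore, for all real $b$ and $t>0$,
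\begin{equation}\label{eq:anti}
\Pr(|\langle e,g\rangle-b|\le t)\le t\sqrt D .
\end{equation}

\emph{Formulation of the methods. -- } Choose the margin $\delta$ to be tested and an error probability $\eta\in(0,1)$. The cost is counted in products of $A_n$ or $A_n\tr$ with a vector, i.e., in steps of one tangent or adjoint equation.

Test~A uses a bound $\|A_n\|\le a$. Put
\begin{equation}\label{eq:q}
\kappa=\frac{1+a}\delta,\quad
\ell=5+\ln\frac{\sqrt m\,\kappa^{3/2}}\eta,\quad q=\lceil\kappa\ell\rceil .
\end{equation}
Let $H$ be $LL\tr$ restricted to sequences supported in $[1,N]$. It is block tridiagonal, its least eigenvalue is $\nu_N^2$, and $\|H\|\le(1+a)^2$. Define
\[
Y=\frac{(1+a)^2+\delta^2-2H}{(1+a)^2-\delta^2}.
\]
(a) At each time $n$ draw an independent uniform unit vector $g_n\in\mathbb R^m$. (b) Starting from $y^{(0)}=g$ and $y^{(1)}=Yg$, iterate
\begin{equation}\label{eq:cheb}
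y^{(j+1)}=2Yy^{(j)}-y^{(j-1)}
\end{equation}
up to $y=y^{(q)}$. (c) Raise an alarm at every $n$ where $|y_n|^2>2q+1$.

Each iteration takes one tangent and one adjoint product per time step, and nothing is orthogonalized. The vector $y^{(j+1)}_n$ depends only on $y^{(j)}_n$, $y^{(j)}_{n\pm1}$ and $y^{(j-1)}_n$. Computing the vectors in order of increasing $n+j$, and then of $j$, we pass along the trajectory once and keep $O(q)$ vectors in memory.

\begin{theorem}\label{thm:A}
Test~A uses $2q$ products per time step, whatever $N$ and the number of expanding directions. An alarm at time $n$ implies with certainty that the segment $[n-q,n+q]\cap[1,N]$ has margin less than $\delta$. In particular, a $\delta$-hyperbolic sequence never raises an alarm. If $\nu_N\le\delta/2$, an alarm is raised with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
We have $y=\Ch_q(Y)g$, where $\Ch_q$ is the Chebyshev polynomial. Since $Y$ is block tridiagonal, $y_n$ is unchanged when $Y$ and $g$ are restricted to $I=[n-q,n+q]\cap[1,N]$. If $\nu(I)\ge\delta$, the restriction of $Y$ has its spectrum in $[-1,1]$, where $|\Ch_q|\le1$. Then $|y_n|^2\le\sum_{i\in I}|g_i|^2\le2q+1$.

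Now let $\nu_N\le\delta/2$ and $h=\lceil16/\delta\rceil$. Lemma~\ref{lem:loc} gives a unit sequence $z$, supported on fewer than $2h$ consecutive steps, with $\|L\tr z\|\le0.6\delta$. Hence
\[
\langle z,Yz\rangle\ge1+2(0.8/\kappa)^2\ge\cosh(1.4/\kappa),
\]
where we used $\kappa\ge1$. The function $f(t)=\Ch_q(\max(t,1))$ is convex and nondecreasing, and $\Ch_q\ge f-2$ on $[-1,\infty)$, which contains the spectrum of $Y$. Put $\zeta=\Ch_q(Y)z$. Jensen's inequality for the spectral measure of $z$ gives
\[
\|\zeta\|\ge\langle z,\zeta\rangle\ge\cosh(1.4q/\kappa)-2\ge R:=\tfrac12e^{1.4\ell}-2 .
\]
The sequence $\zeta$ is supported on fewer than $2h+2q$ steps, so $|\zeta_n|\ge R/\sqrt{2h+2q}$ for some $n$. If there is no alarm, then
\[
|\langle\zeta,g\rangle|=|\langle z,y\rangle|\le\sqrt{2h(2q+1)} .
\]
Fix all $g_i$ with $i\ne n$ and apply Eq.~\eqref{eq:anti} to $g_n$. Since $h\le17\kappa$ and $q\le\kappa(\ell+1)$, the probability of no alarm is at most
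\[
\sqrt m\,\kappa^{3/2}\,\frac{\sqrt{34(2\ell+3)(2\ell+36)}}R .
\]
The fraction multiplied by $e^{\ell}$ decreases for $\ell\ge5$ and is below $40$ at $\ell=5$. The probability is thus at most $40e^{-5}\eta<\eta$.
\end{proof}

Test~B uses an upper bound $k\le m$ on the index, but no bound on the Jacobians. Put
\begin{equation}\label{eq:w}
w=\Big\lceil\frac{40}\delta\ln\frac m{\delta\eta}\Big\rceil,\qquad
\delta_0=\frac{\eta\delta}{5\sqrt{mw}} .
\end{equation}
Let $N$ be a multiple of $w$, and divide $[1,N]$ into blocks $J_p=[p,p+w-1]$, $p=1,1+w,\dots$.
(a) At time $1-w$ draw an $m\times k$ matrix $U$ with independent standard Gaussian entries, and evolve it by $U_{n+1}=A_nU_n$. Only its column space matters, so it can be orthogonalized as in the computation of Lyapunov exponents.
(b) For each block draw a forcing $g$, uniform on the unit sphere of sequences supported in $J_p$. Solve $v_{n+1}=A_nv_n+g_n$ up to time $p+2w$, with $v_n=0$ for $n\le p$.
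(c) Among the forced solutions $\xi_n=v_n+U_nc$, $c\in\mathbb R^k$, minimize
\begin{equation}\label{eq:S}
S(\xi)^2=\sum_{n=p-w}^{p+2w}|\xi_n|^2+\frac{|\xi_{p-w}|^2+|\xi_{p+2w}|^2}{\delta_0^2},
\end{equation}
and record $\rho_p=1/\min S$. This is a least squares problem with $k$ unknowns.
(d) Raise an alarm if some $\rho_p<\delta/2$.

In other words, we check that a short random kick admits a response that is small and localized in time. At most two forced solutions are being computed at any moment.

\begin{theorem}\label{thm:B}
Test~B uses at most $k+2$ products with $A_n$ per time step and none with $A_n\tr$. For a $\delta$-hyperbolic sequence of index at most $k$, with probability at least $1-\eta$ there is no alarm, however large $N$ is. For any sequence with $\nu_N\le\delta_0$, an alarm is raised with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
Let $\nu_N\le\delta_0$, and let $z$ be a minimizer in Eq.~\eqref{eq:nu}. Summation by parts shows that every forced solution for the block $J_p$ satisfies
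\begin{multline*}
\langle z,g\rangle=\sum_{n=p-w}^{p+2w-1}\langle(L\tr z)_n,\xi_n\rangle\\
-\langle z_{p-w-1},\xi_{p-w}\rangle+\langle z_{p+2w-1},\xi_{p+2w}\rangle .
\end{multline*}
Hence $|\langle z,g\rangle|\le Z_p/\rho_p$, where
\[
Z_p^2=\sum_{n=p-w}^{p+2w-1}|(L\tr z)_n|^2+\delta_0^2\big(|z_{p-w-1}|^2+|z_{p+2w-1}|^2\big).
\]
Each time belongs to at most three of these sums, so $\sum_pZ_p^2\le5\delta_0^2$. Write $z^p$ for the restriction of $z$ to $J_p$. Since $\sum_p\|z^p\|^2=1$, there is a block with $z^p\ne0$ and $Z_p\le\sqrt5\,\delta_0\|z^p\|$. Its choice does not depend on $g$. If $\rho_p\ge\delta/2$, then $|\langle z^p,g\rangle|\le2\sqrt5(\delta_0/\delta)\|z^p\|$. By Eq.~\eqref{eq:anti} with $D=mw$, this has probability at most $\eta$.

Now let the sequence be $\delta$-hyperbolic with index $k'\le k$. We first show that, with probability at least $1-\eta$, for all $n\ge1-w$ and all $u\in E^u_n$ there is a $c$ such that
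\begin{equation}\label{eq:frame}
s=U_nc-u\in E^s_n,\qquad |s|\le\Gamma|u|,
\end{equation}
where $\Gamma=36\delta^{-2}(m/\eta)^{3/2}$. This is trivial if $k'=0$. Otherwise let the columns of $Q$ be an orthonormal basis of $(E^s_{1-w})^\perp$. Then $Q\tr U_{1-w}$ is a standard Gaussian $k'\times k$ matrix; let $\sigma$ be its $k'$th singular value. A standard Gaussian $d\times d$ matrix $G$ obeys~\cite{Edelman}
\begin{equation}\label{eq:edel}
\Pr\big(\smin(G)\le t/\sqrt d\big)\le t .
\end{equation}
With Markov's inequality this gives $\sigma\ge\eta/(2\sqrt k)$ and $\|U_{1-w}\|^2\le2mk/\eta$, with probability at least $1-\eta$. Let $u'$ be the preimage of $u$ at time $1-w$, and choose $c$ with $Q\tr(U_{1-w}c-u')=0$ and $|c|\le|u'|/\sigma$. Then $U_{1-w}c-u'$ lies in $E^s_{1-w}$ and has norm at most $4(m/\eta)^{3/2}|u'|$. Applying Eq.~\eqref{eq:rate} to $u'$ and to this difference proves Eq.~\eqref{eq:frame}.

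Assume Eq.~\eqref{eq:frame}, and take any block and any forcing. The solution $y=L^{-1}g$ has $\|y\|\le1/\delta$. It lies in $E^u_n$ for $n\le p$ and in $E^s_n$ for $n\ge p+w$. By Eq.~\eqref{eq:rate}, $|y_{p-w}|$ and $|y_{p+2w}|$ are at most $\epsilon_1/\delta$, where $\epsilon_1=(3/\delta)e^{-2\delta w/5}$. Choose $c$ from Eq.~\eqref{eq:frame} with $u=y_{p-w}$. Then $\xi-y$ is the homogeneous solution starting from $s$, and by Eq.~\eqref{eq:sum} its norm on $[p-w,p+2w]$ is at most $\Gamma\epsilon_1/\delta^2$. With $\epsilon=\epsilon_1(1+\Gamma/\delta)$ we obtain
\[
S(\xi)^2\le\delta^{-2}\big[(1+\epsilon)^2+2\epsilon^2/\delta_0^2\big].
\]
Let $X=m/(\delta\eta)\ge3$. Then $\epsilon\le216X^{-12}$, while $w\le41X/\delta$ gives $\delta_0\ge X^{-2}/33$. Thus $\epsilon\le\delta_0/2\le0.1$, so $S(\xi)^2\le2/\delta^2$ and $\rho_p>\delta/2$.
\end{proof}

Together with Proposition~\ref{prop}, the theorems show that both tests are correct in both directions, up to the probability $\eta$. A hyperbolic set passes for every $\delta\le\nu_\infty$ on a run of any length. A non-hyperbolic set fails for every $\delta$ on a sufficiently long run.

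For a flow without equilibria on $\Lambda$, one replaces $A_n$ by its compression to the hyperplanes orthogonal to the velocity. Hyperbolicity of this linear Poincar\'e flow is equivalent to that of $\Lambda$~\cite{Doering}. Theorems~\ref{thm:A} and~\ref{thm:B} concern arbitrary sequences of matrices and apply unchanged.

\emph{Optimality. -- } Consider any algorithm that learns about the Jacobians only through products with vectors. It may be randomized, choose times and vectors adaptively, and do unlimited additional computation. We call it a \emph{test} with parameters $(a,k,\delta,\delta_0)$ if, among sequences of invertible matrices with $\|A_n\|\le a$, it accepts each $\delta$-hyperbolic one of index at most $k$ and rejects each one with $\nu_N\le\delta_0$, in both cases with probability at least $2/3$.

\begin{theorem}\label{thm:low}
There are absolute constants $c_0,C_0>0$ with the following property. Let $a\ge2$, $\delta\le1/5$, $k\le m$, and
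\[
\tau=\lceil2\log_2(1/\delta)\rceil,\qquad d=\lfloor k/\tau\rfloor .
\]
Assume $\kappa,d\ge C_0$. For any $\delta_0>0$ and all sufficiently large $N$, every test uses in the worst case at least $c_0NK$ products, where
(i) $K=\min(d,\kappa)$ in general;
(ii) $K=\kappa\ln d$ if $\kappa\le d^{1/4}$;
(iii) $K=d$ if products with $A_n\tr$ are not allowed.
\end{theorem}

Fix $\eta=1/3$. By (i), the better of Tests A and B is always optimal up to logarithmic factors. By (ii), Test~A is optimal up to a constant factor when $k$ is at least a fixed power of $m$ and $\kappa\le k^{1/5}$. This includes extensive chaos. By (iii), at a fixed margin Test~B is optimal up to a constant factor among tests without the adjoint.

The proof hides a hard problem about one matrix at every time step. The lemma below adapts known techniques: Gaussian elimination of queries~\cite{BHSW} for (i), and block Krylov simulation with Chebyshev nodes~\cite{Chewi,BN,DEM} for (ii). An analogue of (iii) for solving linear systems is in Ref.~\cite{DEM}.

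\begin{lemma}\label{lem:mat}
Let $d$ and $1/\gamma$ exceed an absolute constant. For each of the budgets below there are random $d\times d$ matrices $B_0,B_1$ of norm at most $1$, with $\smin(B_0)\ge\gamma$ and $\det B_1=0$, such that the acceptance probabilities of any algorithm on $B_0$ and $B_1$ differ by at most $1/6$. With an absolute $c_1>0$, the budgets are
(i) $c_1\min(d,1/\gamma)$ products with $B$ or $B\tr$;
(ii) $c_1\gamma^{-1}\ln d$ such products, if $1/\gamma\le d^{1/4}$;
(iii) $c_1d$ products with $B$ only.
\end{lemma}

\begin{proof}
We may fix the random bits of the algorithm and bound the total variation distance between the answers to $r$ queries. We use that the singular values of a standard Gaussian $d_1\times d_2$ matrix, $d_1\ge d_2$, lie within $\sqrt{d_2}+t$ of $\sqrt{d_1}$, except with probability $2e^{-t^2/2}$~\cite{Edelman}.

(i) Let $n=\min(d,\lfloor1/(300\gamma)\rfloor)$. Let $G_0$ be a standard Gaussian $n\times n$ matrix and $G_1=G_0(I-uu\tr)$, with $u$ an independent uniform unit vector. Both laws are invariant under left and right rotations. The matrix $G_1$ has the same law as $(I-uu\tr)G_0$, since their singular values are equally distributed.

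After a query $G_ie$, rotate the two bases so that $e$ and the answer point along the first axes, and reveal the first row as well. The matrix becomes
\[
\begin{pmatrix}\alpha&b\tr\\0&G_i'\end{pmatrix}.
\]
From the form $(I-uu\tr)G_0$ we see that $\alpha$, $b$, $G_i'$ and the direction of the answer are independent. The direction is uniform, $b$ is standard Gaussian, $G_i'$ is the same ensemble in dimension $n-1$, and $\alpha^2$ is $\chi^2$ with $n-i$ degrees of freedom. A transposed query is treated symmetrically, and later queries reduce to queries to $G_i'$.

Thus the only information about $i$ in $r\le n/2$ queries consists of $r$ independent $\chi^2$ variables, each with $j$ or $j-1$ degrees of freedom for some $j>n/2$. The relative entropy of each is $O(1/j)$, and Pinsker's inequality bounds the distance by $O(\sqrt{r/n})$. Take $B_i=G_i/(3\sqrt n)$, conditioned on the required bounds and padded with the identity. By Eq.~\eqref{eq:edel}, the conditioning adds at most $0.02$ to the distance for large $n$.

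(ii) We use the following result~\cite[Lemma~39]{Chewi}. Let $B=O\tr DO$, with $D$ a fixed diagonal matrix and $O$ Haar orthogonal, and let $r^2<d$. The answers to $r$ adaptive queries can be simulated in distribution, without knowledge of $D$, from $Z,BZ,\dots,B^rZ$, where $Z$ is a standard Gaussian $d\times r$ matrix. By rotational invariance it then suffices to compare the joint laws of $Z\tr B^lZ$, $0\le l\le2r$.

Let $r=\lceil(\ln d)/(50\gamma)\rceil$. Let $t_0=1,t_1,\dots,t_r$ be the extremal points of $\Ch_r$ transplanted to $[\gamma^2,1]$, and let $\lambda_j$ be the weights of Lagrange extrapolation from these points to $0$. Their signs alternate, so
\[
\sum_j|\lambda_j|=\Ch_r\Big(\frac{1+\gamma^2}{1-\gamma^2}\Big)\le e^{3\gamma r}=O(d^{0.06}).
\]
Give each of the nodes $x=\pm\sqrt{t_j}$ the weight $\omega_x=\lambda_j/2$. Then $P(0)=\sum_x\omega_xP(x)$ for all polynomials of degree at most $2r$.

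Let $D$ contain every node with multiplicity at least $M=\lfloor(d-1)/(2r+2)\rfloor$, and one further eigenvalue, equal to $1$ for $B_0$ and to $0$ for $B_1$. In both cases
\[
Z\tr B^lZ=\sum_xx^l(W_x+\omega'_x\beta\beta\tr),\qquad 0\le l\le2r .
\]
Here the $W_x$ are independent $r\times r$ Wishart matrices with at least $M$ degrees of freedom, and $\beta$ is an independent standard Gaussian vector. For $B_1$ we have $\omega'=\omega$, and for $B_0$ the weights $\omega'$ are the indicator of $x=1$.

The Wishart density with $M$ degrees of freedom is proportional to $(\det W)^{(M-r-1)/2}e^{-\operatorname{tr}W/2}$. Its logarithmic derivative in the direction $\beta\beta\tr$ is $\frac12[(M-r-1)\beta\tr W^{-1}\beta-|\beta|^2]$. Since $|\beta|^2/\beta\tr W^{-1}\beta$ is $\chi^2_{M-r+1}$, this derivative has mean absolute value $O(|\beta|^2/\sqrt M)$. A shift by $\omega'_x\beta\beta\tr$ therefore changes the law of $W_x$ by $O(|\omega'_x||\beta|^2/\sqrt M)$. Summing over $x$ and averaging over $\beta$, the distance is $O(d^{0.06}r^{3/2}d^{-1/2})$. This tends to zero because $r=O(d^{1/4}\ln d)$.

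(iii) Let $G_0$ be a standard Gaussian $4d\times d$ matrix and $G_1=G_0(I-uu\tr)$. Put $B_i=O(G_i\tr G_i)^{1/2}/(4\sqrt d)$ with $O$ Haar orthogonal. With probability $1-o(1)$ we have $\|B_i\|\le1$ and $\smin(B_0)\ge1/8$, so conditioning on these bounds costs $o(1)$.

We may take the queries orthonormal. Given the earlier answers, the law of $B_i$ is invariant under right rotations that fix the earlier queries. By induction the answers are distributed as the first $r$ columns of $B_i$. By left invariance their law is determined by the Gram matrix of the first $r$ columns of $G_i$. These columns have $4d$ independent rows, with covariance $I$ for $G_0$ and $I-\beta\beta\tr$ for $G_1$, where $\beta$ consists of the first $r$ coordinates of $u$.

Condition on $|\beta|^2\le t=100r/d\le1/2$, an event of probability at least $0.99$. A Gaussian integral gives, for the $\chi^2$-divergence between the two laws,
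\begin{align*}
1+\chi^2&=\mathbb E\,(1-\langle\beta,\beta'\rangle^2)^{-2d}\\
&\le\mathbb E\,e^{4dt^2\omega^2}\le(1-8dt^2/r)^{-1/2}.
\end{align*}
Here $\beta'$ is an independent copy of $\beta$, and $\omega$ is a coordinate of a uniform unit vector in $\mathbb R^r$, whose even moments are at most those of $N(0,1/r)$. Since $dt^2/r=10^4r/d$, the distance is small for $r\le c_1d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Apply Lemma~\ref{lem:mat} with $\gamma=10\delta/(a-1)$, which lies between $10/\kappa$ and $30/\kappa$. Let $r$ be the budget, so that $r$ is at least a constant times $K$. Put $C_i=(a-1)B_i+\epsilon I$, where $0<\epsilon\le\min(5\delta,\delta_0/2)$ is chosen so that $C_1$ is almost surely invertible. Then $\|C_i\|\le a$, $\smin(C_0)\ge5\delta$ and $\smin(C_1)\le\epsilon$.

Split $\tau d$ coordinates into $\tau$ groups of size $d$. At time $n$ let $A_n$ act as an independent copy of $C_0$ on group number $n\bmod\tau$, as $2I$ on the other groups, and as $I/2$ on the remaining coordinates. Within one group, a product of $l$ consecutive matrices contains at most $l/\tau+1$ copies of $C_0$. Since $2^{\tau/2}\ge2/(5\delta)$, its inverse has norm at most
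\begin{equation}\label{eq:prod}
2^{-l}\Big(\frac2{5\delta}\Big)^{l/\tau+1}\le\frac2{5\delta}\,2^{-l/2}.
\end{equation}
Solving $Lv=g$ backward in time and summing over $l\ge1$ gives $\|L^{-1}\|\le1/\delta$ on each group. On the remaining coordinates $\|L^{-1}\|\le2$. The sequence is therefore $\delta$-hyperbolic, with index $\tau d\le k$.

Now replace $C_0$ by $C_1$ at a single time $n\le N/2$. Take a unit vector $z_n$ in the corresponding group with $|A_n\tr z_n|\le\epsilon$, and continue it by $A_l\tr z_l=z_{l-1}$ for $n<l\le N$. Then $L\tr z$ vanishes except at the times $n$ and $N+1$. By Eq.~\eqref{eq:prod}, $\nu_N\le\epsilon+2^{-N/4}/\delta\le\delta_0$ for large $N$.

Suppose a test makes at most $P$ products. Given an unknown $B$, plant it at a uniformly random time $n\le N/2$, sample the other matrices, and run the test. Accept if the test accepts after at most $r$ products at time $n$. For $B=B_0$ the run is independent of $n$, so we accept with probability at least $2/3-P/(r\lfloor N/2\rfloor)$. For $B=B_1$ we accept with probability at most $1/3$. Lemma~\ref{lem:mat} gives $P\ge r\lfloor N/2\rfloor/6$.
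\end{proof}

\emph{Examples. -- } The following two examples are analytical. The first is a lattice of $M$ weakly coupled cat maps, with Jacobians
\[
A_n=I_M\otimes\begin{pmatrix}2&1\\1&1\end{pmatrix}+E_n,\qquad\|E_n\|\le0.1 .
\]
Without coupling the Jacobian is symmetric with eigenvalues $(3\pm\sqrt5)/2$, so $\|L^{-1}\|^{-1}=(\sqrt5-1)/2$. The coupling lowers this by at most $0.1$. Hence $\delta=0.5$ and $a=2.75$ are admissible for all $M$, and $\kappa=7.5$, while $m=2M$ and $k=M$. For $M=10^6$ and $\eta=10^{-3}$, Eq.~\eqref{eq:q} gives $q=167$. Test~A thus needs $334$ products per step, whereas the angle test needs $2\times10^6$ and the orthogonalization of a million vectors.

The second is the intermittent solenoid~\cite{AP}
\[
(\varphi,\zeta)\mapsto\big(f(\varphi),\ \epsilon\zeta+\tfrac12e^{i\varphi}\big),\qquad|\zeta|\le1,
\]
with small $\epsilon>0$. Here $f$ is a circle map of degree two with $f'>1$ except at a fixed point where $f'=1$, and it has an ergodic invariant probability density of full support. One Lyapunov exponent is positive and the other two equal $\ln\epsilon$. The contracting subspace is the $\zeta$ plane, and the cone $|d\zeta|\le|d\varphi|$ is invariant. All angles are therefore at least $45^\circ$, and the angle test reports hyperbolicity. This verdict is wrong, because the fixed point has a multiplier equal to one. A typical trajectory has laminar phases of any length $j$ with $f'$ arbitrarily close to $1$. On such a phase, $z_n=\sin[\pi n/(j+1)]\,d\varphi$ shows that $\nu_\infty\le\pi/(j+1)$. So $\nu_\infty=0$, and both tests eventually raise an alarm for every $\delta$, with probability at least $1-\eta$.

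To sum up, testing uniform hyperbolicity along a trajectory costs $\min(k,\kappa)$ products per step up to logarithmic factors, and the adjoint equations are what makes the second alternative possible. Test~A is the cheaper one when $k$ is large compared with $\kappa\ln m$. Test~B applies when only the tangent equations are available, at the price of a wider gap between the margins it is guaranteed to accept and to reject. Like any trajectory method, the tests see only the visited part of the attractor. They do not cover singular hyperbolicity or pseudohyperbolicity, and their behavior under rounding errors remains to be studied.

\begin{thebibliography}{99}

\bibitem{KuzBook} S. P. Kuznetsov, \emph{Hyperbolic Chaos: A Physicist's View} (Springer, 2012).

\bibitem{Wilczak} D. Wilczak, SIAM J. Appl. Dyn. Syst. \textbf{9}, 1263 (2010).

\bibitem{Ginelli} F. Ginelli, P. Poggi, A. Turchi, H. Chat\'e, R. Livi, and A. Politi, Phys. Rev. Lett. \textbf{99}, 130601 (2007).

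\bibitem{Wolfe} C. L. Wolfe and R. M. Samelson, Tellus A \textbf{59}, 355 (2007).

\bibitem{Kuptsov} P. V. Kuptsov, Phys. Rev. E \textbf{85}, 015203(R) (2012), arXiv:1111.4828.

\bibitem{Delay} P. V. Kuptsov and S. P. Kuznetsov, arXiv:1604.03521; arXiv:1708.04435.

\bibitem{Pseudo} P. V. Kuptsov and S. P. Kuznetsov, Regul. Chaotic Dyn. \textbf{23}, 908 (2018).

\bibitem{TwoPoint} \emph{A two-point test for inertial manifolds in chaotic reaction-diffusion chains}, arXiv:2612.07829.

\bibitem{Perron} O. Perron, Math. Z. \textbf{32}, 703 (1930).

\bibitem{Mather} J. N. Mather, Indag. Math. \textbf{30}, 479 (1968).

\bibitem{AMB} S. Aubry, R. S. MacKay, and C. Baesens, Physica D \textbf{56}, 123 (1992).

\bibitem{LSS} Q. Wang, R. Hu, and P. Blonigan, J. Comput. Phys. \textbf{267}, 210 (2014); P. J. Blonigan and Q. Wang, \emph{ibid.} \textbf{354}, 447 (2018).

\bibitem{NILSS} A. Ni and Q. Wang, J. Comput. Phys. \textbf{347}, 56 (2017).

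\bibitem{Dixon} J. D. Dixon, SIAM J. Numer. Anal. \textbf{20}, 812 (1983).

\bibitem{KW} J. Kuczy\'nski and H. Wo\'zniakowski, SIAM J. Matrix Anal. Appl. \textbf{13}, 1094 (1992).

\bibitem{CL} C. Chicone and Y. Latushkin, \emph{Evolution Semigroups in Dynamical Systems and Differential Equations} (AMS, 1999).

\bibitem{Selgrade} J. F. Selgrade, Trans. Amer. Math. Soc. \textbf{203}, 359 (1975); R. J. Sacker and G. R. Sell, J. Differential Equations \textbf{15}, 429 (1974); \textbf{22}, 478 (1976); R. C. Churchill, J. Franke, and J. Selgrade, Proc. Amer. Math. Soc. \textbf{62}, 137 (1977).

\bibitem{CWCL} S. N. Chandler-Wilde, R. Chonchaiya, and M. Lindner, arXiv:2306.11138.

\bibitem{Edelman} A. Edelman, SIAM J. Matrix Anal. Appl. \textbf{9}, 543 (1988); both Gaussian bounds used here are collected in M. Rudelson and R. Vershynin, \emph{Non-asymptotic theory of random matrices: extreme singular values}, Proc. ICM 2010.

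\bibitem{Doering} C. I. Doering, in \emph{Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. Ser. \textbf{160} (1987), p.~59.

\bibitem{BHSW} M. Braverman, E. Hazan, M. Simchowitz, and B. Woodworth, arXiv:1911.02212; for square Gaussian matrices see also W. Wu and C. Fang, arXiv:2610.02095.

\bibitem{Chewi} S. Chewi, J. de Dios Pont, J. Li, C. Lu, and S. Narayanan, \emph{Query lower bounds for log-concave sampling}, arXiv:2304.02599.

\bibitem{BN} A. Bakshi and S. Narayanan, arXiv:2304.03191.

\bibitem{DEM} M. Derezi\'nski, E. N. Epperly, and R. A. Meyer, \emph{The matrix-vector complexity of $Ax=b$}, arXiv:2602.04842.

\bibitem{AP} J. F. Alves and V. Pinheiro, J. Stat. Phys. \textbf{131}, 505 (2008).

\end{thebibliography}

\end{document}
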